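\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\def\he#1{$^{#1}$He}
\def\cE{{\cal E}}

\begin{document}
\title{The infinite series of layer rotons of $^4$He at a solid wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Microscopic calculations for \he4 in porous media find one or two layer
rotons below the bulk roton, with energies that are known only
numerically. We show that layer rotons form an infinite series, and we
obtain its asymptotic form in closed terms. A roton at distance $z$ from
a wall has the potential energy $-g/z^3$, caused by the compression of the
liquid and by the image of its own backflow. The constant $g$ follows from
the van der Waals coefficient of the substrate and from measured bulk
properties. For the resulting one--roton Hamiltonian, with arbitrary
short--range structure at the wall, we prove that the minimum of branch
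$n$ lies asymptotically $21.5\,g^4/(B^3n^{12})$ below the bulk gap, where
$B$ fixes the curvature of the bulk roton. The branches approach a
universal shape with 4.43 times the bulk roton mass. For a pure $1/z^3$
tail we prove a sharper rule in which the well depth enters through a
single phase, so that two consecutive shallow levels measure the van der
Waals coefficient. We also derive the shift of the bulk--like roton in a
wide slit.
\end{abstract}
\maketitle

\section{Introduction}

Neutron scattering from superfluid \he4 on graphite \cite{Lauter}, in Vycor
\cite{Glyde}, in aerogel \cite{Fak} and in ordered silica pores
\cite{Prisk} shows excitations below the bulk roton minimum. These layer
rotons also affect transport. Surface rotons have recently been invoked to
explain the normal density \cite{Varga} and the transition temperature
\cite{Novotny} of helium in nanochannels.

Early theory treated them as rotons of a two--dimensional liquid
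\cite{Padmore}. Correlated basis function calculations then identified them
with modes of the liquid layers next to the substrate \cite{Clements}.
Apaja and Krotscheck \cite{AK,AKconf} computed these modes for a family of
3-9 potentials with depth $D$ and tail $-C_3/z^3$. They found two layer
branches, with all further modes spread over the liquid. The lowest energy
depended strongly on $D$, while the density profile hardly depended on
$C_3$. They concluded that layer rotons measure the substrate strength and
are distinct from both two-- and three--dimensional rotons. To our
knowledge, it has remained open how many layer branches a wall supports and
what law their energies follow.

We answer both questions. A roton moving parallel to a wall has a kinetic
energy that is \emph{quartic} in the normal momentum. Confining it within a
distance $z$ therefore costs an energy of order $z^{-4}$, which a $z^{-3}$
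attraction always overcomes. The result is a series that accumulates at the
bulk roton, much like the image states of electrons on helium \cite{Cole}.

Several ingredients are known. The $z^{-3}$ pressure profile underlies
layer models of adsorbed helium \cite{Brewer}, and the dipolar backflow of
a roton goes back to Refs.~\cite{FC,MPN}. That $z^{-4}$ is the borderline
decay for fourth--order operators is classical \cite{Glazman}, and binding
at a roton--like minimum in unbounded space is treated in
Ref.~\cite{Pank}. WKB quantization for quartic dispersion was developed in
Ref.~\cite{GG}. Our level formula is an analog of the LeRoy--Bernstein rule
for molecules \cite{LRB}.

Section~\ref{sec:theory} derives the one--roton Hamiltonian by a gradient
expansion of quantum hydrodynamics. The theorems of Sec.~\ref{sec:layer}
are exact statements about that Hamiltonian, not about the $N$--body
Schr\"odinger equation. Section~\ref{sec:bulk} treats a slit.

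\section{Theory of excitations near a wall}
\label{sec:theory}

Let the liquid fill $z>0$ at zero temperature, with number density $\rho$
and chemical potential $\mu$ far from the wall. Solid layers count as part
of the wall. A roton has parallel wave number $k$, normal wave number $p$,
and $Q^2=k^2+p^2$. The bulk minimum has energy $\Delta$, wave number $k_0$
and mass $m^*$. With
\begin{equation}
\kappa=k_0^2-k^2,\qquad y=Q^2-k_0^2=p^2-\kappa ,
\end{equation}
the bulk dispersion near the minimum is
\begin{equation}
\varepsilon(Q)-\Delta\equiv t(y)\simeq By^2,\qquad
B=\frac{\hbar^2}{8m^*k_0^2}.
\end{equation}
In a slowly varying background with superfluid velocity ${\bf v}$, the
roton energy is $\varepsilon(Q;\rho)+\hbar{\bf Q}\cdot{\bf v}$
\cite{Khal,NP}. A distant wall acts through both terms.

\emph{Compression.} The wall replaces a half space of helium by substrate.
For pairwise forces with a He--He tail $-C_6/r^6$, this creates the
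potential $-\tilde C_3/z^3$, where $\tilde C_3=C_3-\pi\rho C_6/6$. The
local chemical potential is $\mu+\tilde C_3/z^3$, so the local gap changes by
\begin{equation}
-\gamma\tilde C_3/z^3,\qquad \gamma=-\partial\Delta/\partial\mu .
\end{equation}

\emph{Backflow image.} A roton at ${\bf r}_0$ couples to long--wavelength
phonons through
\begin{align}
H={}&\int d^3r\left[\frac{m\rho}{2}(\nabla\Theta)^2
+\frac{mc^2}{2\rho}\,\delta\rho^2\right]\nonumber\\
&+\hbar{\bf Q}\cdot\nabla\Theta({\bf r}_0)
+\frac{\partial\varepsilon}{\partial\rho}\,\delta\rho({\bf r}_0),
\label{eq:hydro}
\end{align}
where ${\bf v}=\nabla\Theta$ and $c$ is the sound velocity. The phonons
that sense the wall have wave numbers $q\sim1/z$. Their energy $\hbar cq$
is large compared with the roton recoil, which is $O(q^2)+O(qy)$. To
leading order the roton is therefore a static source, and its self energy
is the minimum of $H$ over the fields.

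The field $\delta\rho$ gives a contact term independent of $z$. Minimizing
over $\Theta$, with no flow through the wall, gives
\begin{equation}
-\frac{\hbar^2}{2m\rho}\,({\bf Q}\cdot\nabla)({\bf Q}\cdot\nabla')
G({\bf r},{\bf r}')\Big|_{{\bf r}={\bf r}'={\bf r}_0}.
\label{eq:green}
\end{equation}
Here $4\pi G=|{\bf r}-{\bf r}'|^{-1}+|{\bf r}-\bar{\bf r}'|^{-1}$, and
$\bar{\bf r}'$ is the mirror image of ${\bf r}'$. The first term of $G$ is
already contained in $\varepsilon$. The second gives
$-\hbar^2(k^2+2p^2)/(64\pi m\rho z^3)$.

A roton near $k=k_0$, $p=0$ thus has the potential energy $-g/z^3$, with
\begin{equation}
g=\gamma\tilde C_3+g_b,\qquad g_b=\frac{\hbar^2k_0^2}{64\pi m\rho}.
\label{eq:g}
\end{equation}
Recoil, a displacement of the effective wall, and two--phonon terms
contribute $O(z^{-4})$. The momentum dependence of the coefficients,
including the shift of $k_0$ under compression, contributes $O(yz^{-3})$
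and $O(\kappa z^{-3})$.

We keep all these corrections, and the layered region itself, as an
unspecified remainder. At fixed $k$, a roton amplitude $u(z)$ that vanishes
for $z\le0$ has the energy, measured from $\Delta$,
\begin{equation}
h_k[u]=T_k[u]-g\int_0^\infty\frac{|u|^2\,dz}{(z+z_0)^3}+r_k[u].
\label{eq:h}
\end{equation}
Here $T_k$ is multiplication by $t(p^2-\kappa)$ in momentum space, and
$z_0>0$ is any microscopic length. We work in a small window
$|\kappa|\le\kappa_0$ and assume the following.

(A) The function $t$ is continuous, positive for $y\ne0$, and
$t=By^2[1+o(1)]$ as $y\to0$. At large $y$ it is continued in any way that
grows proportionally to $y$, as for a free atom.

(B) The real quadratic form $r_k$ is continuous in $k$. There is a constant
$K$, and for each $\eta>0$ a constant $K_\eta$, such that
\begin{align}
|r_k[u]|\le{}&\eta T_k[u]\nonumber\\
&+\int_0^\infty\!\left[\frac{K|\kappa|}{(z+z_0)^3}
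+\frac{K_\eta}{(z+z_0)^4}\right]|u|^2dz .
\label{eq:B}
\end{align}
We take $K\kappa_0<|g|/2$.

Condition (B) admits any bounded operator localized near the wall, however
strong or nonlocal. It also admits the corrections listed above. For those
of order $yz^{-3}$ this follows from the Schwarz inequality, which bounds
them by $\eta T_k$ plus a $z^{-6}$ potential. Equation~(\ref{eq:h}) omits
the emission of real phonons, which we estimate in Sec.~\ref{sec:numbers}.

\section{Layer excitations}
\label{sec:layer}

Let $\Delta-E_n(k)$ be the $n$th level below $\Delta$, and let $N_k(E)$ be
the number of levels with $E_n(k)>E>0$. The minimum of branch $n$ lies at
$k_n$ and has the binding energy $\cE_n=\max_kE_n(k)$. The classical
phase--space area, divided by $2\pi$, is
\begin{equation}
\nu(E,k)=\int\frac{dp}{2\pi}\left[\frac{g}{E+By^2}\right]^{1/3}
=\frac{F(s)}{2\pi}\left(\frac{E_0}{E}\right)^{1/12},
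\label{eq:nu}
\end{equation}
where $E_0=g^4/B^3$, $s=\kappa\sqrt{B/E}$, and
\begin{equation}
F(s)=\int_{-\infty}^\infty\frac{dx}{[1+(x^2-s)^2]^{1/3}}.
\end{equation}

Dropping the 1 in the denominator shows that $F=O(|s|^{-1/6})$. Moreover,
\begin{equation}
(1+s^2)F''+\tfrac53\,sF'+\tfrac1{12}F=0 .
\label{eq:Fode}
\end{equation}
To check this, put $f(w)=(1+w^2)^{-1/3}$ and $w=x^2-s$. The integrand of
the left side is the $x$ derivative of
$\frac12x^3f'-xwf'-\frac7{12}xf$, which vanishes at infinity.

By Eq.~(\ref{eq:Fode}), every stationary point of $F$ is a strict maximum.
Hence there is exactly one, $F_*=F(s_*)$. The initial values are
\begin{align*}
F(0)&=\Gamma(\tfrac14)\Gamma(\tfrac1{12})/[2\Gamma(\tfrac13)]=7.7815,\\
F'(0)&=\Gamma(\tfrac34)\Gamma(\tfrac7{12})/\Gamma(\tfrac13)=0.6993 .
\end{align*}
Successive Taylor series of Eq.~(\ref{eq:Fode}) give
$(F,F')/F(0)=(1.03265,\,0.03983)$ at $s=\frac12$ and $(1.04267,\,0.00438)$
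at $s=1$, and then
\begin{equation}
s_*=1.10,\qquad F_*=8.115,\qquad (F_*/2\pi)^{12}=21.5 .
\end{equation}

\subsection{The series}

\noindent{\bf Theorem 1.} \emph{Assume (A), (B) and $g>0$. As $E\to0$,
uniformly in $k$,}
\begin{equation}
N_k(E)=\nu(E,k)+o(E^{-1/12}).
\label{eq:weyl}
\end{equation}
\emph{There are infinitely many layer branches, and as $n\to\infty$}
\begin{equation}
\cE_n\simeq\left(\frac{F_*}{2\pi}\right)^{12}\frac{g^4}{B^3n^{12}},
\qquad k_0^2-k_n^2\simeq s_*\sqrt{\frac{\cE_n}{B}} .
\label{eq:law}
\end{equation}
\emph{The rescaled branches converge to a single curve, whose curvature at
the minimum corresponds to the mass $2(1+s_*^2)m^*=4.43\,m^*$. If $g<0$,
the number of branches below $\Delta$ is finite.}

\medskip\noindent\emph{Proof.} We use the min--max principle and
bracketing \cite{RS}. The number $N_k(E)$ is the largest dimension of a
subspace on which $h_k[u]+E\|u\|^2<0$. Fix a small $\eta$. Call a factor
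\emph{near one} if it is $1+O(\eta+|\kappa|)$, uniformly in $E$.

\emph{Step 1: one interval.} On an interval of length $\ell$, consider
$\int(\beta|Yu|^2+\beta'|Y^2u|^2)dz$, where $Y=-\partial_z^2-\kappa$,
$\beta>0$ and $\beta'\ge0$. The set
$\{p:\beta y^2+\beta'y^4<\lambda\}$ consists of at most two intervals; let
$M$ be its measure. Plane waves diagonalize the form on periodic functions,
so the number of periodic eigenvalues below $\lambda$ is within 2 of
$\ell M/2\pi$. Clamping or freeing the ends changes the form domain by at
most four dimensions. In both cases the count is therefore within 6 of
$\ell M/2\pi$.

Choose $R$ so large that for $z\ge R$ the $K_\eta$ term and the shift $z_0$
change $g/z^3$ only by factors near one. Cut the axis at
$z_j=R(1+\eta)^j$, and stop when $2g/z_j^3<E$. This produces
$O(\eta^{-1}\ln(E_0/E))$ intervals. On each of them $z^{-3}$ is constant up
to a factor near one.

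\emph{Step 2: lower bound.} By (A),
$t\le(1+\eta)By^2+\beta'y^4$ for some $\beta'$. On functions supported in
$z>R$, $h_k$ is thus bounded above by a local form. We take trial functions
clamped at every $z_j$, so that the intervals decouple, and apply Step 1.
Only values $By^2\le2g/R^3$ occur. For large $R$ we may therefore replace
$\beta'y^4$ by $\eta By^2$.

Summing over the intervals gives at least $1/2\pi$ times the area of
\begin{equation}
\{(z,p):\ z>R,\ \ B'y^2+E<g'/z^3\},
\label{eq:region}
\end{equation}
less 6 per interval, with $B'/B$ and $g'/g$ near one. Adding the strip
$0<z<R$ changes the area by $O(1)$, because the allowed range of $p$ there
is $O(1+z^{-3/4})$. Integrating over $z$ first shows that the full area is
$2\pi\nu$ times a factor near one.

\emph{Step 3: upper bound.} By (B),
$h_k[u]\ge(1-\eta)T_k[u]-\int w|u|^2dz$. Here $w\ge0$ is bounded, vanishes
for $z<0$, and equals $g/z^3$ times a factor near one for $z>R$. We drop the
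constraint that $u=0$ for $z<0$.

Choose $y_0$ such that $t\ge(1-\eta)By^2$ for $|y|\le y_0$. By (A),
$t\ge b(1+p^2)$ for $|y|>y_0$, with some $b>0$. Split $u=u_1+u_2$ according
to these two momentum ranges, and use
$|u|^2\le(1+\eta)|u_1|^2+(1+\eta^{-1})|u_2|^2$. Then $h_k[u]+E\|u\|^2$ is at
least the sum of
\begin{align*}
&(1-\eta)^2B\|Yu_1\|^2+E\|u_1\|^2-(1+\eta)\textstyle\int w|u_1|^2,\\
&(1-\eta)b\,(\|u_2'\|^2+\|u_2\|^2)-(1+\eta^{-1})\textstyle\int w|u_2|^2 .
\end{align*}
The map $u\mapsto(u_1,u_2)$ is injective. Hence $N_k(E)$ is at most the sum
of the numbers of negative eigenvalues of these two forms, each taken on
the whole line without restriction on momentum.

The second number is finite and independent of $E$ and $k$, since $w\to0$
at infinity. For the first form we free the functions at $0$ and at every
$z_j$. The two outer half lines contribute nothing, and $[0,R]$ contributes
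$O(1)$. By Step 1, the rest contributes at most $1/2\pi$ times an area of
the type (\ref{eq:region}), plus 6 per interval.

If $g<0$, then $w$ can be taken to vanish for $z>R$. The count is then
bounded as $E\to0$, which proves the last assertion.

\emph{Step 4: consequences.} For $g>0$ we have shown that
\[
|N_k(E)-\nu|\le {\rm const}\,(\eta+|\kappa|)\,\nu+K'_\eta\ln(E_0/E).
\]
The product $|\kappa|\nu$ is bounded, because $F=O(|s|^{-1/6})$. Since
$\eta$ is arbitrary, Eq.~(\ref{eq:weyl}) follows.

Now $\cE_n>E$ holds exactly when $\max_kN_k(E)\ge n$, and this maximum is
asymptotic to $(F_*/2\pi)(E_0/E)^{1/12}$. Inversion gives $\cE_n$.
Equation~(\ref{eq:weyl}) at $k_n$ then forces $F(s)\to F_*$, and so
$s\to s_*$.

Finally, fix $\sigma=\kappa\sqrt{B/\cE_n}$ near $s_*$. For $e>0$,
\[
\frac{N_k(e\,\cE_n)}{n}\to\frac1{F_*}\int\frac{dx}{[e+(x^2-\sigma)^2]^{1/3}},
\]
which decreases strictly with $e$. Thus $E_n(k)/\cE_n$ tends to the root
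$e(\sigma)$ of $F(\sigma/\sqrt e)=F_*e^{1/12}$. Equation~(\ref{eq:Fode})
gives $F''(s_*)/F_*=-1/[12(1+s_*^2)]$, so that
\[
e(\sigma)=1-\frac{(\sigma-s_*)^2}{2(1+s_*^2)}+\dots
\]
In the same units the bulk dispersion is $\sigma^2$, which gives the mass
ratio. \hfill$\square$

\subsection{Dependence on the substrate}

The well depth $D$ does not appear in Eq.~(\ref{eq:law}). To see how it
enters, we take the Hamiltonian beyond some distance $R$ to be exactly
$B(\partial_z^2+\kappa)^2-g/z^3$. The region $z<R$ is arbitrary. It is
represented by two real self--adjoint boundary conditions at $R$, analytic
in $E$ and $\kappa$ near zero. We exclude the exceptional case in which a
decaying solution satisfies these conditions at $E=\kappa=0$.

\medskip\noindent{\bf Theorem 2.} \emph{For this model there is a constant
$\delta$, independent of $n$ and $k$, with the following property. As
$E\to0$ with $s$ bounded, the levels are simple and are given by}
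\begin{equation}
\nu(E,k)=n+\delta+o(1),
\label{eq:rule}
\end{equation}
\emph{one for each large integer $n$. The branch minima in this range obey}
\begin{equation}
\cE_n=\left(\frac{F_*}{2\pi}\right)^{12}
\frac{g^4}{B^3\,[\,n+\delta+o(1)\,]^{12}} .
\label{eq:defect}
\end{equation}

\noindent\emph{Proof.} With $B/g$ and $E_0$ as units of length and energy,
the equation is
\begin{equation}
[(\partial_z^2+\kappa)^2+E]\,u=z^{-3}u .
\label{eq:ode}
\end{equation}
For $E>0$ its decaying solutions form a two--dimensional space. At
$E=\kappa=0$ it has four solutions with the Liouville--Green asymptotics
$z^{9/8}\exp(4\,i^jz^{1/4})$, $j=0,\dots,3$ \cite{Eastham}. Let $u_d$ be the
real decaying one.

\emph{Step 1: momentum space.} Put $Z(p)=[E+(p^2-\kappa)^2]^{-1/3}$, and let
$\phi$ solve
\begin{equation}
\phi'''=iZ^3\phi .
\label{eq:third}
\end{equation}
Since $p^2Z^3$ is integrable, $\phi=O(p^2)$ at infinity. In the sense of
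distributions,
\begin{equation}
u(z)=z^3\!\int e^{ipz}\phi\,dp=\int e^{ipz}Z^3\phi\,dp .
\label{eq:laplace}
\end{equation}
This function is square integrable and solves Eq.~(\ref{eq:ode}) for $z>0$.
The advantage of Eq.~(\ref{eq:third}) is that it has no turning points.

The substitution $\xi=\int_0^pZ\,dp'$, $\phi=\psi/Z$ turns it into
\[
\psi_{\xi\xi\xi}+2S\psi_\xi+S_\xi\psi=i\psi,\qquad
S=\frac{3Z'^2}{2Z^4}-\frac{Z''}{Z^3}.
\]
Let $\bar p=|p|+E^{1/4}$. For bounded $s$, $Z$ is comparable to
$\bar p^{\,-4/3}$, and its $j$th derivative is $O(\bar p^{\,-4/3-j})$. For
$|p|\le1$ this yields
\begin{equation}
(|S|+|S_\xi|)\,d\xi\le{\rm const}\,|p|^{-2/3}dp ,
\label{eq:dom}
\end{equation}
an integrable bound that is uniform in $E$.

\emph{Step 2: two solutions.} We follow Levinson's construction
\cite{Eastham}. The cube roots of $i$ are $\lambda_0=-i$,
$\lambda_1=e^{i\pi/6}$ and $\lambda_2=e^{5i\pi/6}$. Expand
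$(\psi,\psi_\xi,\psi_{\xi\xi})$ in the vectors $(1,\lambda_l,\lambda_l^2)$.
The coefficients obey $X_\xi=({\rm diag}\,\lambda_l+{\cal R})X$, with
${\cal R}=O(|S|+|S_\xi|)$. For $j=0,1$ set $X=e^{\lambda_j\xi}x$, and solve
on $|p|\le P$
\[
x_l(\xi)=\delta_{lj}+\int_{\xi_l}^\xi
e^{(\lambda_l-\lambda_j)(\xi-\xi')}({\cal R}x)_l\,d\xi' .
\]
The limit $\xi_l$ is placed at $p=0$ for $l=j$, at $p=-P$ if
${\rm Re}\,\lambda_l<{\rm Re}\,\lambda_j$, and at $p=P$ otherwise. All
exponentials then have modulus at most one. By Eq.~(\ref{eq:dom}), the
equation is a contraction for a small $P$ independent of $E$. Call the
resulting solutions $\phi_0$ and $\phi_1$, and continue them to all $p$ by
Eq.~(\ref{eq:third}).

Let $E\to0$. Since $\int Z\,dp=2\pi\nu$,
\[
\xi(p)=\pm\,(\pi\nu-3|p|^{-1/3})+o(1)\qquad(\pm p>0).
\]
The kernels that connect opposite signs of $p$ tend to zero, and all others
converge. By dominated convergence in the Neumann series, $x$ has a limit
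for $p\neq0$. This limit is independent of $s$ and tends to the $j$th unit
vector as $p\to0$. For $p>0$ we obtain
\begin{align*}
e^{i\pi\nu}\phi_0&\to\chi(p),&\chi&\sim p^{4/3}e^{3ip^{-1/3}},\\
e^{-\lambda_1\pi\nu}\phi_1&\to\chi_1(p),&
\chi_1&\sim p^{4/3}e^{-3\lambda_1p^{-1/3}},
\end{align*}
where the asymptotic forms refer to $p\to0$. For $p<0$ the second limit is
zero, while $\phi_0(-p)=\phi_0(p)^*$ by the symmetry of the construction.
Both normalized functions are uniformly $O(1+p^2)$, so they converge as
tempered distributions.

\emph{Step 3: back to position space.} For solutions of
Eq.~(\ref{eq:ode}), convergence as distributions implies convergence of the
values and derivatives at $R$. Apply Eq.~(\ref{eq:laplace}) to
$e^{-\lambda_1\pi\nu}\phi_1$ and to $\phi_0$, and call the results $U_1$ and
$U_0$.

The limit of $U_1$ decays faster than any power, because $\chi_1$ vanishes
to all orders at $p=0$. It cannot vanish identically for $z>0$, because it
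is the boundary value of a nonzero function analytic in ${\rm Im}\,z>0$. It
is therefore a nonzero multiple of $u_d$. Likewise,
\[
U_0=e^{-i\pi\nu}u_c+e^{i\pi\nu}u_c^*+o(1),\quad
u_c=z^3\!\int_0^\infty\! e^{ipz}\chi\,dp .
\]
Stationary phase at $p=z^{-3/4}$ gives, for large $z$,
\[
u_c\simeq\sqrt{3\pi/2}\;z^{9/8}\,e^{i(4z^{1/4}+\pi/4)} .
\]
Thus $U_0$ and $U_1$ are independent and span the decaying solutions.

\emph{Step 4: matching.} The bracket
\[
[u,v]=u'''v-u''v'+u'v''-uv'''+2\kappa(u'v-uv')
\]
is nondegenerate, and it is independent of $z$ on solutions. Self--adjoint
boundary conditions have the form $[u,v_1]=[u,v_2]=0$, where $v_1,v_2$ are
independent real solutions with $[v_1,v_2]=0$. The levels are the zeros of
the determinant of the four numbers $[U_i,v_j]$. Up to a nonzero constant,
this determinant is $[U_0,v]+o(1)$, where
\[
v=[u_d,v_1]\,v_2-[u_d,v_2]\,v_1\qquad\text{at }E=\kappa=0 .
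\]

Because the exceptional case is excluded, $v$ is neither zero nor a
multiple of $u_d$. Because $[u_d,v]=0$, it contains no growing exponential.
Hence, at large $z$,
\begin{equation}
v\propto z^{9/8}\cos(4z^{1/4}+\pi/4-\pi\delta),
\label{eq:delta}
\end{equation}
which defines $\delta$ modulo 1. The integer part only labels the levels.
We have $[u_c,u_d]=0$, and therefore $[u_c,u_c^*]\ne0$ by nondegeneracy. So
the determinant is a nonzero constant times $\sin\pi(\nu-\delta)+o(1)$.

These estimates persist when $E$ is given a complex relative change of
order $1/\nu$, since the imaginary parts of differences of $\xi$ stay
bounded. By Rouch\'e's theorem there is exactly one simple zero near each
$\nu=n+\delta$. It is real because the problem is real. This proves
Eq.~(\ref{eq:rule}). Inserting Eq.~(\ref{eq:nu}) and maximizing $F$ gives
Eq.~(\ref{eq:defect}). \hfill$\square$

\medskip
The tail corrections omitted in Theorem 2 add terms of order $z^{-7/4}$ or
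smaller to the local wave number. These are integrable, so we expect them
only to change $\delta$. We have proved that they are harmless only at the
leading order covered by Theorem 1.

\subsection{Values for helium}
\label{sec:numbers}

At zero pressure, $\Delta=8.61$~K, $k_0=1.926$~\AA$^{-1}$ and
$m^*=0.124\,m$ \cite{Beauvois}. The gap drops by $0.317$~K between 0 and
5~bar \cite{Beauvois}, while $\mu$ rises by $\int dP/\rho=1.62$~K. With
$\rho=0.02184$~\AA$^{-3}$ and $C_6=1.01\times10^4$~K\,\AA$^6$, we find
$B=3.29$~K\,\AA$^4$, $\gamma=0.196$ and $g_b=10.2$~K\,\AA$^3$. Hence
\begin{equation}
g\approx0.196\,(C_3-116~\text{K\,\AA}^3)+10~\text{K\,\AA}^3 .
\end{equation}
This is positive for $C_3\gtrsim65$~K\,\AA$^3$, far below the range
1000--2500~K\,\AA$^3$ studied in Ref.~\cite{AK}. Beyond roughly 100~\AA,
retardation turns the van der Waals term into a $z^{-4}$ tail, but it does
not affect the static backflow. In the extreme limit Theorem 1 therefore
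applies with $g=g_b>0$, and the series is infinite for \emph{every}
impenetrable planar wall.

According to Eq.~(\ref{eq:defect}), the numbers $\cE_n^{-1/12}$ become
equally spaced, and the unknown phase drops out of their differences:
\begin{equation}
g\simeq0.464\,B^{3/4}\left(\cE_{n+1}^{-1/12}-\cE_n^{-1/12}\right)^{-3}.
\label{eq:invert}
\end{equation}
For $C_3=1500$~K\,\AA$^3$ we have $g\approx280$~K\,\AA$^3$, and the spacing
is $0.159$~K$^{-1/12}$.

For orientation only, we start from a layer roton at 7.2~K, typical of
aerogel and Vycor \cite{AK}. This level lies outside the asymptotic regime.
The rule then places the next three levels about 0.2, 0.05 and 0.01~K below
$\Delta$, with outer turning points $(g/\cE_n)^{1/3}$ near 11, 18 and
29~\AA. This is consistent with the finding of just two branches in films
15--20~\AA\ thick \cite{AK,AKconf}.

A higher branch can decay into a lower one by emitting a phonon of wave
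number $q$. For a transition with dipole length $d$, the golden rule applied
to Eq.~(\ref{eq:hydro}) gives a width of order
$\hbar^2k_0^2q^5d^2/(6\pi m\rho)$. This is a few mK for an energy release of
1.4~K and $d=3$~\AA. It should fall for shallower levels along with their
weight near the wall. We regard this as an estimate, not a bound.

We draw three conclusions. (i) Layer rotons are not limited in number by the
distinct liquid layers, and their series converges to the bulk roton in both
energy and momentum. (ii) The well depth, which controls the lowest mode,
reaches the shallow modes only through the phase $\delta$. Finding $\delta$
requires one measured shallow level or a microscopic calculation. (iii) The
spacing of the shallow modes measures $C_3$ through Eqs.~(\ref{eq:g}) and
(\ref{eq:invert}), with no model of the first layers.

\section{Bulk excitations}
\label{sec:bulk}

In a slit of width $L$ the series is cut off. Branch $n$ extends to a
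distance proportional to $n^4$, so the number of branches attached to one
wall scales as $L^{1/4}$. The higher modes extend across the slit and are
bulk--like.

Both walls now compress the liquid. The Green function in
Eq.~(\ref{eq:green}) has images at the distances $2|z-jL|$ for every integer
$j$, and $2|j|L$ for $j\ne0$. A roton moving along the slit therefore has
the potential energy
\begin{align}
V(z)={}&-\gamma\tilde C_3\left[\frac1{z^3}+\frac1{(L-z)^3}\right]\nonumber\\
&-g_b\left[\sum_j\frac1{|z-jL|^3}+\frac{2\zeta(3)}{L^3}\right].
\end{align}
For $\tilde C_3>0$ the maximum is at the center, where the sum equals
$14\zeta(3)/L^3$. The local gap at the center, which is the classical
threshold between layer and bulk--like rotons at $k_0$, is thus
\begin{equation}
\Delta_L=\Delta(\mu)-\frac{16\,[\gamma\tilde C_3+\zeta(3)g_b]}{L^3}
+O(L^{-4}).
\label{eq:slit}
\end{equation}

This makes precise the observation of Ref.~\cite{AK} that bulk--like rotons
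depend little on the substrate. At fixed $\mu$, the substrate shifts their
threshold only at order $L^{-3}$, and the shift is downward. For
$C_3=1500$~K\,\AA$^3$ it is 0.013~K at $L=70$~\AA. Extrapolated to
$L=25$~\AA\ it is about 0.3~K, enough to cancel the rise caused by a
negative pressure of 4 to 5~bar. This compensation should be taken into
account when bulk values of the roton energy in partly filled narrow pores
\cite{Bryan} are used to infer the pressure.

A direct test of the series calls for smooth, planar walls covered by at
least 50~\AA\ of liquid, and an energy resolution near 1~$\mu$eV. Two
consecutive shallow levels would determine $C_3$, and a third would test
Eq.~(\ref{eq:defect}) with no free parameter.

\end{document}
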